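# Minimax Goodness-of-Fit Testing in Inverse Problems with Completely Unknown Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study goodness-of-fit testing and signal detection in a Gaussian linear inverse problem whose operator, a square matrix, is available only through a noisy copy. Nothing is assumed about its singular vectors. For an arbitrary spectrum $(b_j)$ and an arbitrary source condition, we determine the minimax separation radius non-asymptotically, up to constant factors in the radius and its arguments. The answer is governed by the root $\lambda$ of $\sigma^2\sum_j(b_j^2+\lambda^2)^{-1}=1$, where $\sigma$ is the noise level of the operator. Directions with singular values above $\lambda$ can be tested as if the singular vectors were known. A direction below $\lambda$ is lost among $\lambda^2/\sigma^2$ noise directions. One test, which uses no prior information on the operator, attains the radius for all spectra at once. The lower bound rests on a delocalization estimate, free of logarithmic losses, for Gaussian perturbations of an arbitrary matrix.

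## 1 Introduction

We observe

$$
Y=A\theta+\varepsilon\,\xi,\qquad X=A+\sigma\,\Xi. \tag{1.1}
$$

Here $\theta\in\mathbb R^p$ is the signal and $A$ is an unknown $p\times p$ matrix. The entries of $\xi$ and $\Xi$ are independent standard Gaussian variables, and $\varepsilon,\sigma>0$ are known. The law of $(Y,X)$ is $\mathbb P_{\theta,A}$. The dimension $p$ is arbitrary, and no constant below depends on it.

Model (1.1) arises when an inverse problem in white noise is discretized in orthonormal bases of one's choice. The matrix $X$ records a calibration experiment in which each basis function is sent through the system. In general these bases do not diagonalize the operator. The model is also the reduced form of an instrumental variable regression with $p$ regressors, $p$ instruments and independent errors.

For a known operator, minimax separation radii were obtained in [14, 18]. Marteau and Sapatinas [19] introduced the testing problem with a noisy operator. They take the singular functions to be known, so that $A$ is diagonal, and their bounds match up to logarithmic factors. Kroll [17] closed that gap. Schluttenhofer and Johannes [22] found the radius for each null hypothesis and built adaptive tests. Another diagonal model is treated in [20].

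Non-diagonal noisy operators have been studied for estimation in [12, 13], and for testing in nonparametric instrumental regression in [10]. These papers assume that the operator is well adapted to known bases, and their rates have the same form as for a known operator. Tests that are valid for every operator are classical in the literature on weak instruments [2, 21], but the optimality theory of [3] concerns a single regressor.

This leaves open the cost of not knowing the singular functions. We determine that cost for every spectrum. It is decided by the equation

$$
\sigma^2\sum_{j=1}^p\frac1{b_j^2+\lambda^2}=1, \tag{1.2}
$$

where the $b_j$ are the singular values of $A$. In random matrix theory, the existence of a positive root of (1.2) is the condition for the origin to lie inside the limiting spectrum of $A+\sigma\Xi$ [8, 16]. To our knowledge, its role in testing is new.

Section 2 states the problem and the main theorem. Section 3 describes the test and Section 4 the lower bounds. Section 5 contains closing remarks, and Section 6 the proofs.

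We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The singular values of $A$ are $b_1(A)\ge\dots\ge b_p(A)$, with right singular vectors $v_j(A)$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $\asymp$ means equality up to constant factors.

## 2 Minimax Goodness-of-Fit Testing

### 2.1 The Statistical Setting

Smoothness is measured by a source condition. Let $\varphi:[0,\infty)\to[0,\infty]$ be non-decreasing and vanish only at $0$. With the convention $0/0=0$, put

$$
\mathcal E_\varphi(A)=\Big\{\delta\in\mathbb R^p:\ \sum_j\frac{\langle\delta,v_j(A)\rangle^2}{\varphi(b_j(A))^2}\le1\Big\}.
$$

This is the ellipsoid of [19] with weights $a_j=1/\varphi(b_j(A))$, except that its axes are now unknown. The choice $\varphi=\infty$ on $(0,\infty)$ imposes no smoothness.

For a sequence $b_1\ge\dots\ge b_p\ge0$ with $b_1>0$, let

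$$
\mathcal A(b)=\{A:\ b_j/2\le b_j(A)\le2b_j\ \text{ for all }j\}.
$$

Given $\theta_0\in\mathbb R^p$, and with $A\in\mathcal A(b)$ under both hypotheses, we test

$$
H_0:\theta=\theta_0\qquad\text{against}\qquad H_1(r):\ \theta-\theta_0\in\mathcal E_\varphi(A),\ \ \|\theta-\theta_0\|\ge r.
$$

Signal detection is the case $\theta_0=0$. Tests may be randomized. Fix $\alpha,\beta>0$ with $\alpha+\beta<1$.

**Definition 2.1.** The minimax separation radius $\tilde r$ is the infimum of those $r$ for which some test has first kind error at most $\alpha$ on $H_0$ and second kind error at most $\beta$ on $H_1(r)$.

### 2.2 Summary of the Results

Let $\lambda(\sigma)$ be the positive root of (1.2), or $0$ if there is none, and set $N(\sigma)=\lambda(\sigma)^2/\sigma^2$. From (1.2),

$$
N(\sigma)\le p,\qquad \lambda(k\sigma)\ge k\lambda(\sigma)\quad(k\ge1). \tag{2.1}
$$

In particular $\lambda$ and $N$ are non-decreasing. For $j$ with $b_j>0$ and for $\gamma>0$, define

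$$
\kappa_j(\sigma)=\Big(\sum_{i\le j}b_i^{-4}\Big)^{1/2}+\frac{\sqrt{N(\sigma)}}{b_j^2}\,\mathbf 1\{b_j\le\lambda(\sigma)\},
$$

$$
\tau^2=\varepsilon^2+\sigma^2\|\theta_0\|^2,\qquad R(\gamma)^2=\max_{j:\,b_j>0}\big[\varphi(\gamma b_j)^2\wedge\tau^2\kappa_j(\gamma\sigma)\big].
$$

**Theorem 2.1.** There are constants $0<c<1<C$, depending only on $\alpha$ and $\beta$, such that the following holds for all $p,b,\varphi,\theta_0,\varepsilon,\sigma$.

(i) We have $\tilde r\le C\,R(C)$. This bound is attained by a test that does not depend on $b$ and has level $\alpha$ for every matrix $A$.

(ii) If $\theta_0=0$ or $\sigma\sqrt p\le b_1$, then $\tilde r\ge c\,R(c)$. For $\theta_0=0$ this remains true when the singular values of $A$ are known exactly.

The condition $\sigma\sqrt p\le b_1$ says that, in operator norm, the noise in $X$ is at most of the order of the operator.

The first term of $\kappa_j$ gives the radius for a known operator at noise level $\tau$ [18]. The second term is the price of the unknown singular vectors. It is present even for signal detection, whereas in the diagonal model $\sigma$ has no effect on that problem [17, 22].

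Without smoothness the theorem takes a simple form.

**Corollary 2.1.** Let $b_p>0$ and $\varphi=\infty$ on $(0,\infty)$, and assume the condition of Theorem 2.1(ii). There are $c',C'>0$, depending only on $\alpha,\beta$, such that:

(a) if $\sigma^2\sum_jb_j^{-2}\le c'$, then $\tilde r^2\asymp\tau^2(\sum_jb_j^{-4})^{1/2}$;

(b) if $\sigma^2\sum_jb_j^{-2}\ge C'$, then $c'\tau^2b_p^{-2}\sqrt{N(c\sigma)}\le\tilde r^2\le C'\tau^2b_p^{-2}\sqrt{N(C\sigma)}$.

**Remark 2.1.** The constants multiplying $\sigma$ cannot be dispensed with, because the radius can jump. Take $\theta_0=0$, $b_1=\dots=b_{p-1}=1$ and $b_p=p^{-1/2}$. Then $\tilde r^2\asymp\varepsilon^2p$ when $\sigma^2p$ is a small constant, and $\tilde r^2\asymp\varepsilon^2p^{3/2}$ when it is a large one. In the second case the large singular values conceal the small one.

The next corollary treats the usual mildly and severely ill-posed problems, when the discretization is fine enough for half of the spectrum to lie below the noise. Put $\ell(x)=\ln(e+1/x)$.

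**Corollary 2.2.** Let $s,t>0$, and let $b$ and $\varphi$ be as in Table 2.1. Suppose that $\sigma\sqrt p\le b_1$, that $b_{\lceil p/2\rceil}\le c\sigma\sqrt p/2$, and that $b_p\varphi(b_p)\le\tau\le1/2$. Then $\tilde r^2\asymp\rho_0^2\vee\rho_1^2$, with constants depending on $\alpha,\beta,s,t$.

| Problem | $b_j$ | $\varphi(x)$ | $\rho_0^2$ (known operator) | $\rho_1^2$ (unknown singular vectors) |
|---|---|---|---|---|
| mildly ill-posed, ordinary smooth | $j^{-t}$ | $x^{s/t}$ | $\tau^{4s/(2s+2t+1/2)}$ | $(\sigma^2p)^{s/t}\wedge(\tau^2\sqrt p)^{s/(s+t)}$ |
| severely ill-posed, ordinary smooth | $e^{-tj}$ | $\ell(x)^{-s}$ | $\ell(\tau)^{-2s}$ | $\ell(\sigma^2p)^{-2s}\wedge\ell(\tau^2\sqrt p)^{-2s}$ |
| severely ill-posed, super smooth | $e^{-tj}$ | $x^{s/t}$ | $\tau^{2s/(s+t)}$ | $(\sigma^2p)^{s/t}\wedge(\tau^2\sqrt p)^{s/(s+t)}$ |

*Table 2.1: The two terms of the squared minimax separation radius.*

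## 3 Upper Bound on the Minimax Separation Radius

### 3.1 The Test

Draw a standard Gaussian matrix $\Xi'$ independent of the data, and set

$$
Z=X+\sigma\Xi',\qquad S=Y-(X-\sigma\Xi')\theta_0 .
$$

Then $Z$ and $S$ are independent. The matrix $Z$ is a copy of $A$ with noise level $\bar\sigma=\sqrt2\sigma$, and

$$
S\sim\mathcal N\big(A(\theta-\theta_0),\bar\tau^2I\big),\qquad\bar\tau^2=\varepsilon^2+2\sigma^2\|\theta_0\|^2 .
$$

Using the residual $Y-X\theta_0$ is the idea of Anderson and Rubin [2]; it also appears in [22]. Conditioning on an independent estimate of the operator is in the spirit of [21].

Let $x_1\ge\dots\ge x_p$ be the singular values of $Z$, with left singular vectors $\hat u_i$. Let $C_1\ge1$ be a constant, fixed in the proof in terms of $\beta$. Let $\hat\lambda$ be $\lambda(3C_1\sigma)$ computed from $(x_i)$ in place of $(b_j)$. Define

$$
\hat k=\max\Big\{k:\ x_k\ge\hat\lambda,\ \ \tau^2\Big(\sum_{i\le k}x_i^{-4}\Big)^{1/2}\le\varphi(16x_k)^2\Big\},
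$$

with $\max\emptyset=0$, and

$$
W_1=(ZZ^\top+\hat\lambda^2I)^{-1}\mathbf 1\{\hat\lambda>0\},\qquad W_2=\sum_{i\le\hat k}x_i^{-2}\,\hat u_i\hat u_i^\top .
$$

The test $\Psi$ rejects $H_0$ if, for $l=1$ or $l=2$,

$$
S^\top W_lS-\bar\tau^2\operatorname{tr}W_l>2\bar\tau^2\|W_l\|_F/\sqrt\alpha. \tag{3.1}
$$

The matrix $W_2$ gives a spectral cut-off test in the directions that $Z$ resolves. The matrix $W_1$ searches the remaining directions for energy.

### 3.2 A Non-Asymptotic Upper Bound

**Theorem 3.1.** One can choose $C_1$ and $C$, depending only on $\alpha,\beta$, so that the following holds for every matrix $A$. First, $\mathbb P_{\theta_0,A}(\Psi=1)\le\alpha$. Second, if $A\ne0$ and $R$ is computed from $b=b(A)$, then $\mathbb P_{\theta,A}(\Psi=0)\le\beta$ whenever

$$
\theta-\theta_0\in\mathcal E_\varphi(A)\quad\text{and}\quad\|\theta-\theta_0\|\ge C\,R(C).
$$

The proof is in Section 6.2. It cannot rely on $\|Z-A\|$ being small, since this norm, of order $\sigma\sqrt p$, may far exceed $\lambda(\sigma)$.

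## 4 Lower Bounds on the Minimax Separation Radius

### 4.1 A Hidden Singular Direction

The second term of $\kappa_j$ comes from the following result.

**Proposition 4.1.** For each $\omega\in(0,1)$ there are $K\ge1$ and $c>0$ with the following property. Let $b_1,\dots,b_n\ge0$, an index $w$ and a number $\lambda>0$ satisfy

$$
Kb_w\le\lambda,\qquad\sigma^2\sum_j(b_j^2+\lambda^2)^{-1}\ge K .
$$

Then there is a random $n\times n$ matrix $A$ with singular values exactly $(b_j)$, and a pair $(u,v)$ of left and right singular vectors for $b_w$, such that for all $0\le\nu\le c\lambda/\sigma$ the laws of

$$
(A+\sigma\Xi,\ \xi)\qquad\text{and}\qquad(A+\sigma\Xi,\ \sqrt\nu\,u+\xi)
$$

are within total variation distance $\omega$. Here $\Xi$ and $\xi$ are independent of $(A,u,v)$.

Thus $u$ is as hard to detect as a uniformly random direction in dimension $\lambda^2/\sigma^2$. The difficulty is that the sum in the hypothesis may be large although no range of singular values contributes much. For example, if $b_j^2=L\sigma^2(n+1-j)$ with $L$ large, each dyadic range contributes $O(1/L)$.

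The proof, in Section 6.3, adds the noise in two stages. The first creates at least of the order of $\lambda^2/\sigma^2$ small singular values and spreads $u$ thinly over the large ones. The second makes the small ones indistinguishable from each other. Delocalization under Gaussian perturbation is studied asymptotically, under regularity conditions on the spectrum, in [7, 9]. Here we need an estimate for every spectrum, with no logarithmic loss.

### 4.2 A Combined Lower Bound

**Theorem 4.1.** Suppose $\theta_0=0$ or $\sigma\sqrt p\le b_1$. There are $c,c_0>0$, depending only on $\alpha,\beta$, such that for every $j$ with $b_j>0$,

$$
\tilde r^2\ge c\,\big[\varphi(b_j/2)^2\wedge\tau^2\kappa_j(c_0\sigma)\big].
$$

If $\theta_0=0$, the proof uses only matrices whose singular values are exactly $b$.

This is item (ii) of Theorem 2.1, since $\kappa_j$ and $\varphi$ are non-decreasing functions.

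## 5 Concluding Remarks

Up to constants, knowledge of the singular vectors is of no help above the root of (1.2), and its absence has an explicit cost below it. Knowledge of the singular values is of no help anywhere. Three questions go beyond what is proved here.

- **Tall matrices.** Theorem 2.1 extends to $(p+q)\times p$ matrices with $0\le q\le N(\sigma)$. For the lower bound, restrict to matrices with $q$ zero rows. For the upper bound, append $q$ columns of pure noise to $X$; for $\gamma\ge1$ this raises $\lambda(\gamma\sigma)$ to at most $\lambda(\sqrt2\gamma\sigma)$. We do not treat much larger $q$.
- **Unknown smoothness.** The test adapts to the operator at no cost, but it uses $\varphi$. Adaptation to smoothness carries a price already in the diagonal model [22].
- **Sharp thresholds.** We have not located the exact value of $\sigma$ at which a jump such as that of Remark 2.1 occurs.

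## 6 Appendix: Proofs

### 6.1 Useful Lemmas

We use four standard facts. Below, $G$ is a $k\times k$ standard Gaussian matrix, and $g,h$ are independent standard Gaussian vectors.

**(F1)** [11] We have $\mathbb P(\|G\|>2\sqrt k+u)\le e^{-u^2/2}$. An $L$-Lipschitz function of $G$ falls more than $u$ below its median with probability at most $e^{-u^2/(2L^2)}$.

**(F2)** Gordon's inequality, in the form of [23, Theorem 3]: for a fixed $k\times k$ matrix $M$,

$$
\mathbb P\Big(\min_{\|v\|=1}\|(M+\sigma G)v\|<x\Big)\le2\,\mathbb P\Big(\min_{\|v\|=1}\{\|Mv+\sigma g\|+\sigma\langle h,v\rangle\}\le x\Big).
$$

**(F3)** The Bakry–Émery criterion and Herbst's argument [5, Chapter 5]. Consider a probability density proportional to $e^V$ on a compact connected Riemannian manifold. If $\mathrm{Ric}-\mathrm{Hess}\,V\ge\rho>0$, then $\mathbb Ee^{F-\mathbb EF}\le e^{L^2/(2\rho)}$ for every $L$-Lipschitz $F$. With the Frobenius metric, $SO(k)$ has Ricci curvature $(k-2)/4$ [1, Appendix F].

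**(F4)** [15] Let $m$ be a bounded random vector independent of $g$, and let $m'$ be an independent copy of $m$. The total variation distance between the laws of $m+g$ and $g$ is at most $\frac12(\mathbb Ee^{\langle m,m'\rangle}-1)^{1/2}$.

Write $y_k(M)$ for the $k$-th smallest singular value of a square matrix $M$.

**Lemma 6.1.** For a fixed $n\times n$ matrix $M$ and $1\le k\le n$,

$$
\mathbb P\big(y_k(M+\sigma\Xi)>y_k(M)+\sigma(2\sqrt k+u)\big)\le e^{-u^2/2}.
$$

*Proof.* By rotation invariance, take $M$ diagonal with non-increasing non-negative entries. Put $Z=M+\sigma\Xi$. Let $\Pi$ project onto the orthogonal complement of the first $n-k$ columns of $Z$. Almost surely $\Pi$ has rank $k$, and it is independent of the last $k$ columns. Since $(I-\Pi)Z$ has rank at most $n-k$,

$$
y_k(Z)\le\|\Pi Z\|\le y_k(M)+\sigma\|G\|
$$

for a $k\times k$ standard Gaussian matrix $G$. Apply (F1). $\square$

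**Lemma 6.2.** Let $b=b(A)$ and $\lambda_1=\lambda(C_1\sigma)$. If $C_1$ is large enough in terms of $\beta$, then with probability at least $1-\beta/4$,

$$
|x_i-b_i|\le\tfrac12(b_i\vee\lambda_1)\quad\text{for all }i. \tag{6.1}
$$

*Proof.* Take $A$ diagonal and put $n_i=p-i+1$. We have $C_1^2\sigma^2\sum_j(b_j^2+\lambda_1^2)^{-1}\le1$. Keeping only the terms with $j\ge i$ gives

$$
b_i\vee\lambda_1\ge C_1\bar\sigma\sqrt{n_i}/2. \tag{6.2}
$$

By Lemma 6.1, the upper bound on $x_i$ in (6.1) fails with probability at most $\exp(-(C_1/4-2)^2n_i/2)$.

The lower bound is trivial if $b_i<\lambda_1/2$. Otherwise it suffices to show that $x_i\ge b_i/2$. Let $B=\operatorname{diag}(b_1,\dots,b_i)$, so that $\bar\sigma^2\|B^{-1}\|_F^2\le10/C_1^2$. By Markov's inequality, for large $C_1$ the bounds

$$
\bar\sigma\|B^{-1}g\|\le0.1,\qquad\bar\sigma\|B^{-1}h\|\le0.1,\qquad\bar\sigma^2|\langle h,B^{-1}g\rangle|\le0.1\,b_i
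$$

hold together with probability above $3/4$. On this event, let $\|v\|=1$ and $z=Bv+\bar\sigma g$. Then $\|z\|\ge b_i\|B^{-1}z\|\ge0.9\,b_i$, and

$$
\|z\|+\bar\sigma\langle h,v\rangle=\|z\|+\bar\sigma\langle B^{-1}h,z\rangle-\bar\sigma^2\langle h,B^{-1}g\rangle\ge0.71\,b_i .
$$

By (F2), the least singular value of the leading $i\times i$ block of $Z$ has median at least $0.6\,b_i$. This singular value is a $\bar\sigma$-Lipschitz function of the noise and is at most $x_i$. By (F1) and (6.2), $\mathbb P(x_i<b_i/2)\le\exp(-C_1^2n_i/3200)$. Summing the failure probabilities over $i$ completes the proof. $\square$

For a $p\times p$ matrix $M$ and $\eta>0$, define the map $\mathcal G_M:\mathbb R^p\to\mathbb R^{2p}$ by

$$
\mathcal G_M\mu=\big(\eta(MM^\top+\eta^2I)^{-1}\mu,\ M^\top(MM^\top+\eta^2I)^{-1}\mu\big).
$$

It satisfies $\|\mathcal G_M\mu\|^2=\mu^\top(MM^\top+\eta^2I)^{-1}\mu$.

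**Lemma 6.3.** Let $Z=A+\bar\sigma\Xi$ and $\varrho\le1/8$. Suppose $\bar\sigma^2\sum_j(b_j(A)^2+\eta^2)^{-1}\le\varrho$ and $\bar\sigma^2/\eta^2\le\varrho$. Then for every fixed $\mu$,

$$
\mathbb E\|\mathcal G_Z\mu-\mathcal G_A\mu\|^2\le4\varrho\,\|\mathcal G_A\mu\|^2 .
$$

*Proof.* Put $\Phi=(ZZ^\top+\eta^2I)^{-1}$, $\tilde\Phi=(Z^\top Z+\eta^2I)^{-1}$ and $m=\bar\sigma^2\mathbb E\operatorname{tr}\Phi=\bar\sigma^2\mathbb E\operatorname{tr}\tilde\Phi$. For a fixed unit vector $z$,

$$
\Phi\preceq\Phi_z:=(Z(I-zz^\top)Z^\top+\eta^2I)^{-1}.
$$

The matrix $\Phi_z$ is independent of $\Xi z$, and $\operatorname{tr}\Phi_z\le\operatorname{tr}\Phi+\eta^{-2}$ by interlacing. Therefore

$$
\bar\sigma^2\,\mathbb E\,(\Xi z)^\top\Phi\,(\Xi z)\le m+\varrho. \tag{6.3}
$$

The same bound holds for $\Xi^\top z$ and $\tilde\Phi$.

Let $H_M=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}$ and $T_M=(H_M-\mathrm i\eta I)^{-1}$. Then $T_M(\mu,0)$ is $\mathcal G_M\mu$ with its first block multiplied by $\mathrm i$. Moreover

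$$
T_Z-T_A=-\bar\sigma\,T_ZH_\Xi T_A,\qquad T_Z^*T_Z=\operatorname{diag}(\Phi,\tilde\Phi).
$$

Applying (6.3) to the two blocks of the deterministic vector $\mathcal G_A\mu$ gives

$$
\mathbb E\|\mathcal G_Z\mu-\mathcal G_A\mu\|^2\le(m+\varrho)\|\mathcal G_A\mu\|^2 .
$$

It follows that $\mathbb E\|\mathcal G_Z\mu\|^2\le2(1+m+\varrho)\|\mathcal G_A\mu\|^2$. Summing over an orthonormal basis of vectors $\mu$ yields $m\le2\varrho(1+m+\varrho)$. Hence $m\le3\varrho$. $\square$

The remaining three lemmas serve the lower bound. The first shows that noise creates many small singular values.

**Lemma 6.4.** Let $M$ be $n\times n$, let $\lambda\ge\sigma$, and put $L=\sigma^2\operatorname{tr}(M^\top M+\lambda^2I)^{-1}$ and $k_*=\lambda^2/(25\sigma^2)$. With probability at least $1-3/L-e^{-k_*/2}$, there is an integer $k\in[k_*,n]$ such that

$$
y_k(M+\sigma\Xi)\le8\sigma\sqrt k .
$$

*Proof.* Rescale so that $\sigma=1$, and assume $L>3$. For an $n\times n$ matrix $Q$, put $\Phi=(Q^\top Q+\lambda^2I)^{-1}$ and $f_l=\operatorname{tr}\Phi^l$. Then $\nabla f_1=-2Q\Phi^2$, so $\|\nabla f_1\|_F^2\le4f_3$.

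To compute the Laplacian, use $Q^\top Q\Phi=I-\lambda^2\Phi$ and the identity

$$
\sum_{a,b}\big(Q\Phi^l\,\partial_{ab}(Q^\top Q)\,\Phi^m\big)_{ab}=\operatorname{tr}(Q^\top Q\Phi^{l+m})+\operatorname{tr}(Q^\top Q\Phi^l)\,f_m
$$

with $(l,m)=(1,2)$ and $(2,1)$. The terms containing $n$ cancel because $Q$ is square, and we get

$$
\tfrac12\Delta f_1=f_1^2-2\lambda^2f_1f_2+2(f_2-\lambda^2f_3)\ge f_1^2-2\lambda^2f_1f_2 .
$$

On the open set $\mathcal U=\{f_1>1,\ \lambda^2f_2<1/12\}$, using $f_3\le f_2/\lambda^2$ and $\lambda\ge1$, this gives

$$
\tfrac12\Delta(1/f_1)\le-1+\frac{2\lambda^2f_2}{f_1}+\frac{4f_3}{f_1^3}\le-1+6\lambda^2f_2\le-\tfrac12 .
$$

Let $(Q_s)$ be a matrix Brownian motion started at $M$, so that $Q_1$ has the law of $M+\Xi$. Let $T$ be the minimum of $1$ and its exit time from $\mathcal U$. Dynkin's formula gives

$$
\mathbb E\,[1/f_1(Q_T)]+\tfrac12\mathbb ET\le1/L .
$$

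So with probability at least $1-3/L$ we have $T<1$ and $f_1(Q_T)>1$, and hence $\lambda^2f_2(Q_T)\ge1/12$.

On this event, $y_k(Q_T)\le5\sqrt k$ for some $k\ge k_*$. Indeed, otherwise

$$
\lambda^2f_2(Q_T)\le\frac{k_*}{\lambda^2}+\int_0^\infty\frac{\lambda^2\,dx}{(25x+\lambda^2)^2}=\frac2{25}<\frac1{12}.
$$

Take the least such $k$. By the strong Markov property and Lemma 6.1 with $u=\sqrt k$, we have $y_k(Q_1)\le8\sqrt k$ except with conditional probability $e^{-k/2}$. $\square$

The next lemma shows that a weak direction is spread thinly over the large singular directions. Its proof is a static counterpart of the eigenvector moment flow of [9].

**Lemma 6.5.** Let $B=\operatorname{diag}(b_0,b_1,\dots,b_m)$ with $b_j\ge\lambda>0$ for $j\ge1$. Put $\Lambda=\sigma^2\sum_{j\ge1}b_j^{-2}$, and suppose $0\le b_0(1+2\Lambda)\le\lambda/2$. Let $(x_i,\hat u_i,\hat v_i)$ be the singular triples of $B+\sigma\Xi$. Then

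$$
\mathcal I:=\mathbb E\sum_{i:\,x_i\ge\lambda}\langle\hat u_i,e_0\rangle^4\le16\,\sigma^2/\lambda^2 .
$$

*Proof.* The singular values are almost surely distinct, so each pair $(\hat u_i,\hat v_i)$ is defined up to a common sign. Let $F(x,u,v)$ be bounded, polynomial in $(u,v)$, and invariant under $(u,v)\mapsto(-u,-v)$.

Let $\Omega_1,\Omega_2$ be antisymmetric. Replacing $(\hat u_i,\hat v_i)$ by $(e^{s\Omega_1}\hat u_i,e^{s\Omega_2}\hat v_i)$ has the same effect in law as replacing $B$ by $e^{s\Omega_1}Be^{-s\Omega_2}$. Differentiate at $s=0$, on one side in $F$ and on the other in the Gaussian density:

$$
\mathbb E\sum_i\big(\langle\nabla_uF,\Omega_1\hat u_i\rangle+\langle\nabla_vF,\Omega_2\hat v_i\rangle\big)=\frac1\sigma\,\mathbb E\sum_iF\cdot\langle\Xi,\Omega_1B-B\Omega_2\rangle. \tag{6.4}
$$

Fix $j\ge1$ and choose

$$
\Omega=e_0e_j^\top-e_je_0^\top,\qquad\Omega_1=g_j\Omega,\qquad\Omega_2=g_j'\Omega,\qquad g_j=\frac{b_j}{b_j^2-b_0^2},\qquad g_j'=\frac{b_0}{b_j^2-b_0^2}.
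$$

Then $\Omega_1B-B\Omega_2=e_0e_j^\top$. Take $F=\chi(x)u_0^3v_j$ with $\chi(x)=x^{-1}\mathbf 1\{x\ge\lambda\}$. Writing $a_i=\hat u_{i,0}$ and $a_i'=\hat v_{i,0}$, identity (6.4) becomes

$$
\mathbb E\sum_i\chi(x_i)\,a_i^3\,\hat v_{i,j}\,\Xi_{0j}=\sigma\,\mathbb E\sum_i\chi(x_i)\big(3g_ja_i^2\hat u_{i,j}\hat v_{i,j}-g_j'a_i^3a_i'\big).
$$

Row $0$ of the equation $(B+\sigma\Xi)\hat v_i=x_i\hat u_i$ reads

$$
\sigma\sum_{j\ge1}\Xi_{0j}\hat v_{i,j}=x_ia_i-(b_0+\sigma\Xi_{00})a_i'.
$$

Multiplying the previous identity by $\sigma$ and summing over $j\ge1$, we obtain

$$
\mathcal I=\mathbb E\sum_i\chi(x_i)\Big[\Big(b_0-\sigma^2\sum_{j\ge1}g_j'\Big)a_i^3a_i'+\sigma\Xi_{00}\,a_i^3a_i'+3\sigma^2a_i^2\sum_{j\ge1}g_j\hat u_{i,j}\hat v_{i,j}\Big].
$$

We bound the three terms, using $\chi\le1/\lambda$.

- The coefficient in the first is at most $b_0(1+2\Lambda)\le\lambda/2$ in absolute value. By transposition, $\mathbb E\sum_{x_i\ge\lambda}a_i'^4=\mathcal I$. Hölder's inequality therefore bounds this term by $\mathcal I/2$.
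- Since $(\sum_{x_i\ge\lambda}|a_i|^3|a_i'|)^2\le\sum_{x_i\ge\lambda}a_i^4$, the second is at most $(\sigma/\lambda)\sqrt{\mathcal I}$.
- Since $g_j\le4/(3\lambda)$ and $\sum_ia_i^2=1$, the third is at most $4\sigma^2/\lambda^2$.

Thus $\mathcal I\le2(\sigma/\lambda)\sqrt{\mathcal I}+8\sigma^2/\lambda^2$, which gives $\sqrt{\mathcal I}\le4\sigma/\lambda$. $\square$

The last lemma shows that noise conceals the orientation of a block with small singular values.

**Lemma 6.6.** Let $k\ge8$, and let $\Gamma,M$ be $k\times k$ matrices with $\|\Gamma\|\le4\sigma\sqrt k$ and $\|M\|\le\sigma\sqrt k/100$. Let $(P,Q)\in SO(k)^2$ have density proportional to $\exp(\langle\Gamma,PMQ^\top\rangle/\sigma^2)$ with respect to Haar measure. Then for all $x,z\in\mathbb R^k$,

$$
\mathbb E\exp\langle x,Pz\rangle\le\exp(5\|x\|^2\|z\|^2/k).
$$

*Proof.* Along the geodesic $(Pe^{s\Omega},Qe^{s\Omega'})$, the second derivative of the log-density at $s=0$ is

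$$
\sigma^{-2}\langle P^\top\Gamma Q,\ \Omega^2M-2\Omega M\Omega'+M\Omega'^2\rangle\le\sigma^{-2}\|\Gamma\|\|M\|(\|\Omega\|_F+\|\Omega'\|_F)^2 .
$$

The right side is at most $0.08\,k(\|\Omega\|_F^2+\|\Omega'\|_F^2)$. So (F3) applies with $\rho=k/10\le(k-2)/4-0.08k$. The function $\langle x,Pz\rangle$ is $\|x\|\|z\|$-Lipschitz, and it remains to show that $\mathbb EP=0$.

Let $\Gamma=U\Sigma V^\top$ be a singular value decomposition. For a diagonal sign matrix $E$ of determinant $1$, the map $(P,Q)\mapsto(UEU^\top P,\ VEV^\top Q)$ preserves the law. These matrices $E$ average to zero, so $\mathbb EP=0$. $\square$

### 6.2 Non-Asymptotic Upper Bounds

**Proof of Theorem 3.1.** Put $\delta=\theta-\theta_0$ and $\mu=A\delta$. Given $Z$, the left side of (3.1) has mean $\mu^\top W_l\mu$ and variance at most

$$
2\bar\tau^4\|W_l\|_F^2+4\bar\tau^2\|W_l\|_F\,\mu^\top W_l\mu .
$$

For $\mu=0$, Chebyshev's inequality gives level $\alpha/2$ for each $l$. It also gives a constant $C_2=C_2(\alpha,\beta)$ such that the conditional second kind error is at most $\beta/2$ as soon as, for some $l$,

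$$
\mu^\top W_l\mu\ge C_2\,\tau^2\|W_l\|_F>0. \tag{6.5}
$$

We show that (6.5) holds with probability at least $1-\beta/2$.

Write $r=\|\delta\|$, $R=R(144C_1)$ and $\kappa_j=\kappa_j(144C_1\sigma)$, and assume $r\ge4R$. By the definition of $R$,

$$
\varphi(32b_j)\ge r/2\quad\Longrightarrow\quad\tau^2\kappa_j\le R^2. \tag{6.6}
$$

Let $\delta_j=\langle\delta,v_j(A)\rangle$. Let $D$ be the largest $j$ with $\varphi(b_j)\ge r/2$; it exists because $r\le\varphi(b_1)$. The source condition gives $\sum_{j>D}\delta_j^2\le r^2/4$, and so $\sum_{j\le D}\delta_j^2\ge3r^2/4$.

Set $\eta=b_D\vee\lambda_1$, which is deterministic. By (6.2), Lemma 6.3 applies with $\varrho=4/C_1^2$. For large $C_1$, with probability at least $1-\beta/2$, both (6.1) and the following bound hold:

$$
\|\mathcal G_Z\mu-\mathcal G_A\mu\|\le\|\mathcal G_A\mu\|/20,\qquad\text{where}\quad\|\mathcal G_A\mu\|^2=\sum_j\frac{b_j^2\delta_j^2}{b_j^2+\eta^2}\le r^2. \tag{6.7}
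$$

We work on this event. By (6.1), for every $z\ge\lambda_1$ the numbers $x_i^2+z^2$ and $b_i^2+z^2$ agree within a factor $8$. Comparing the equations that define the thresholds, we find

$$
\lambda_1\le\hat\lambda\le\lambda(9C_1\sigma). \tag{6.8}
$$

Also by (6.1),

$$
x_i\ge\lambda_1\quad\Longrightarrow\quad b_i/2\le x_i\le2b_i. \tag{6.9}
$$

*Case 1: $b_D\ge16\hat\lambda$.* Here $\eta=b_D$. Let $k$ be the number of $x_i$ that are at least $b_D/16$. Then $k\ge D$ by (6.1), $x_k\ge\hat\lambda$, and $b_k\ge b_D/32$ by (6.9). From (6.9) and (6.6),

$$
\tau^2\Big(\sum_{i\le k}x_i^{-4}\Big)^{1/2}\le4\tau^2\kappa_k\le4R^2\le r^2/4\le\varphi(16x_k)^2 .
$$

Hence $\hat k\ge k$. The definition of $\hat k$ and (6.9) give

$$
\tau^2\|W_2\|_F\le\varphi(32b_{\hat k})^2\wedge4\tau^2\kappa_{\hat k}\le4R^2 .
$$

The second block of $\mathcal G_A\mu$ has coordinates $b_j^2\delta_j/(b_j^2+\eta^2)$ in the basis $(v_j(A))$, so its norm is at least $\sqrt3\,r/4$. By (6.7), the second block of $\mathcal G_Z\mu$ has norm at least $0.38\,r$. Splitting the sum at $i=k$,

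$$
(0.38\,r)^2\le\sum_i\frac{x_i^2\langle\mu,\hat u_i\rangle^2}{(x_i^2+\eta^2)^2}\le\mu^\top W_2\mu+\frac{\|\mathcal G_Z\mu\|^2}{256}.
$$

Since $\|\mathcal G_Z\mu\|\le1.05\,r$, we get $\mu^\top W_2\mu\ge r^2/8$.

*Case 2: $b_D<16\hat\lambda$.* Then $\hat\lambda>0$, and $b_D\le\lambda(144C_1\sigma)$ by (6.8) and (2.1). Therefore

$$
\kappa_D\ge\frac{\sqrt{N(9C_1\sigma)}}{b_D^2}\ge\frac{\hat\lambda}{9C_1\sigma b_D^2}.
$$

By the definition of $\hat\lambda$, we have $\|W_1\|_F^2\le\hat\lambda^{-2}\operatorname{tr}W_1=(3C_1\sigma\hat\lambda)^{-2}$. With (6.6), this gives

$$
\tau^2\|W_1\|_F\le3R^2b_D^2/\hat\lambda^2 .
$$

On the other hand $\eta\le16\hat\lambda$, so $x^2+\hat\lambda^2\le256(\hat\lambda/\eta)^2(x^2+\eta^2)$ for all $x$. By (6.7),

$$
\mu^\top W_1\mu\ge\frac{\eta^2}{256\hat\lambda^2}\|\mathcal G_Z\mu\|^2\ge\frac{\eta^2}{256\hat\lambda^2}\cdot0.9\cdot\frac{3r^2}4\cdot\frac{b_D^2}{2\eta^2}\ge\frac{r^2b_D^2}{768\hat\lambda^2}.
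$$

In both cases (6.5) holds once $r/R$ exceeds a constant depending on $\alpha,\beta$. Since $R(\cdot)$ is non-decreasing, the theorem follows. $\square$

**Proof of Theorem 2.1(i).** Let $A\in\mathcal A(b)$. The threshold $\lambda(\sigma)$ computed from $b(A)$ is at most that computed from $b/2$, which is half of $\lambda(2\sigma)$ computed from $b$. Hence $\kappa_j(\sigma)$ for $b(A)$ is at most $4\kappa_j(2\sigma)$ for $b$. It follows that $R(\gamma)$ for $b(A)$ is at most $2R(2\gamma)$ for $b$. Apply Theorem 3.1. $\square$

### 6.3 Non-Asymptotic Lower Bounds

**Proof of Proposition 4.1.** Put $\Lambda=28/\omega$ and $K=2\cdot10^6\Lambda$. If $\lambda^2/\sigma^2\le8\vee2\ln(8/\omega)$, take $A$ diagonal; the claim follows from (F4) for small $c$. Assume the contrary from now on, and let $J=\{j:b_j\ge\lambda\}$. Note that $w\notin J$.

*Step 1: the first stage of noise.* We construct a diagonal matrix $B$ from a subfamily of the $b_j$ containing $b_w$, and a level $\sigma_1\le\sigma/1000$. Let $\Xi_1$ be a standard Gaussian matrix, write

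$$
B+\sigma_1\Xi_1=\hat U\operatorname{diag}(x)\hat V^\top,
$$

and put $a=\hat U^\top e_w$. We also choose an index set $\mathcal K$, as a function of $x$, of size $k$. We claim that with probability at least $1-3\omega/8$,

$$
k\ge\frac{\lambda^2}{\sigma^2},\qquad\max_{i\in\mathcal K}x_i\le\frac{8\sigma\sqrt k}{1000},\qquad\sum_{i\notin\mathcal K}a_i^4\le\frac{\Lambda\sigma^2}{\lambda^2}. \tag{6.10}
$$

By hypothesis, one of two cases occurs.

In the first case, $\sigma^2|J^c|/\lambda^2\ge K/2$. Take $B=\operatorname{diag}(b_j)_{j\notin J}$ and $\sigma_1=0$, and let $\mathcal K$ consist of all indices. Then (6.10) holds surely.

In the second case, $\sigma^2\sum_{j\in J}b_j^{-2}\ge K/2$. Take $B=\operatorname{diag}(b_j)_{j\in J\cup\{w\}}$, and define $\sigma_1$ by $\sigma_1^2\sum_{j\in J}b_j^{-2}=\Lambda$. Then $\sigma_1\le\sigma/1000$. Apply Lemma 6.4 at noise level $\sigma_1$, for which $L\ge\Lambda/2$. Except with probability $6/\Lambda+\omega/8$, there is a least $k'\ge\lambda^2/(25\sigma_1^2)$ such that the $k'$ smallest $x_i$ are at most $8\sigma_1\sqrt{k'}$.

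Let $\mathcal K$ consist of these $k'$ indices and of all $i$ with $x_i<\lambda$. If there is no such $k'$, let $\mathcal K=\emptyset$. Since $\lambda\le5\sigma_1\sqrt{k'}$, the first two bounds in (6.10) hold when $k'$ exists. By Lemma 6.5 and Markov's inequality, the third holds except with a further probability $1/\Lambda$. This proves the claim.

*Step 2: the prior.* Let $U,V$ be Haar orthogonal matrices, independent of each other and of $\Xi_1$. Let $A$ be the direct sum of $UBV^\top$ and the fixed diagonal matrix of the unused $b_j$. Put $u=Ue_w$ and $v=Ve_w$.

Outside the block $UBV^\top$, the observations are independent of the rest and have the same law under both hypotheses, so we discard them. With $\sigma_2^2=\sigma^2-\sigma_1^2$ and a further independent Gaussian matrix $\Xi_2$, the observed block can be realized as

$$
X=U(B+\sigma_1\Xi_1)V^\top+\sigma_2\Xi_2 .
$$

We generate $U$ and $V$ in a particular way. Given $\Xi_1$, draw independently Haar orthogonal matrices $U',V'$, Haar matrices $P,Q\in SO(k)$, and a diagonal matrix $E$ of uniform signs indexed by $\mathcal K^c$. Set

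$$
U=U'\hat U(E\oplus P)\hat U^\top,\qquad V=V'\hat V(E\oplus Q)\hat V^\top .
$$

By invariance of Haar measure, $(U,V)$ has the required law and is independent of $\Xi_1$.

*Step 3: the second stage of noise.* Reveal $(\Xi_1,U',V')$, which can only increase the total variation distance. Put $M=\operatorname{diag}(x_i)_{i\in\mathcal K}$. In the bases given by $U'\hat U$ and $V'\hat V$,

$$
X=\big(\operatorname{diag}(x_i)_{i\notin\mathcal K}\oplus PMQ^\top\big)+\sigma_2\Xi_2',\qquad u=(Ea_{\mathcal K^c},\ Pa_{\mathcal K}),
$$

where $\Xi_2'$ is standard Gaussian.

Let $\Gamma$ be the $\mathcal K\times\mathcal K$ block of $X$. Conditionally on $(\Xi_1,U',V',X)$, the matrix $E$ is still uniform and independent of $(P,Q)$. The pair $(P,Q)$ has density proportional to $\exp(\langle\Gamma,PMQ^\top\rangle/\sigma_2^2)$.

On (6.10) we have $k\ge8$ and $\|M\|\le\sigma_2\sqrt k/100$. By (F1), $\|\Gamma\|\le4\sigma_2\sqrt k$ except with probability $e^{-k/2}\le\omega/8$. So, outside an event of probability $\omega/2$ determined by the conditioning variables, Lemma 6.6 applies. For two conditionally independent copies $u,u'$ it gives

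$$
\mathbb E\,e^{\nu\langle u,u'\rangle}\le e^{5\nu^2/k}\prod_{i\notin\mathcal K}\cosh(\nu a_i^2)\le\exp\big((5+\Lambda)\nu^2\sigma^2/\lambda^2\big).
$$

If $\nu\le c\lambda/\sigma$ with $c$ small, the right side is at most $1+\omega^2$. By (F4), the conditional total variation distance is then at most $\omega/2$. The conditioning variables have the same law under both hypotheses, so the total distance is at most $\omega$. $\square$

**Proof of Theorem 4.1.** Put $\omega=(1-\alpha-\beta)/2$. To show $\tilde r\ge r$, it suffices to find priors on $H_0$ and $H_1(r)$ whose mixtures are within total variation distance $\omega$. Let $K$ be given by Proposition 4.1, and set $c_0=(2K^3)^{-1/2}$. Below, $c$ is a sufficiently small constant depending on $\omega$. We treat the two terms of $\kappa_j$ separately, which loses a factor $2$.

*Step 1: $\theta_0=0$.* Let $r\le\varphi(b_j/2)$. We use two priors on $(A,\delta)$. Under the null, $A$ has the same law and $\theta=0$.

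(a) Take $A=\operatorname{diag}(b)$ and $\Sigma=\sum_{i\le j}b_i^{-4}$. Let $\delta_i=\pm r\,b_i^{-2}\Sigma^{-1/2}$ for $i\le j$, with independent uniform signs, and $\delta_i=0$ otherwise. This is the classical prior [6, 18]. We have $\|\delta\|=r$ and $\sum_i(b_i\delta_i)^4=r^4/\Sigma$. The second moment in (F4) is at most $\exp(r^4/(2\varepsilon^4\Sigma))$. The distance is therefore at most $\omega$ if $r^2\le c\varepsilon^2\Sigma^{1/2}$.

(b) Suppose $b_j\le\lambda(c_0\sigma)$, and put $\lambda=K\lambda(c_0\sigma)$. Then

$$
\sigma^2\sum_i(b_i^2+\lambda^2)^{-1}\ge(c_0K)^{-2}=2K. \tag{6.11}
$$

Apply Proposition 4.1 with $w=j$, and take $\delta=rv$, so that $\nu=r^2b_j^2/\varepsilon^2$. The distance is at most $\omega$ if $r^2\le c\varepsilon^2b_j^{-2}\sqrt{N(c_0\sigma)}$.

In both cases $\delta$ is a combination of right singular vectors with singular values at least $b_j$, so $\delta\in\mathcal E_\varphi(A)$. This proves the theorem for $\theta_0=0$. For later use, note that in both cases

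$$
\|A\delta\|^2\le c\,\varepsilon^2\sqrt p. \tag{6.12}
$$

This follows from the Cauchy–Schwarz inequality in (a) and from (2.1) in (b).

*Step 2: $\theta_0\ne0$ and $j\ge2$.* By rotation, assume $\theta_0=\|\theta_0\|e_1$. Put $\tau_*=\varepsilon\vee\sigma\|\theta_0\|\ge\tau/\sqrt2$.

Let $(A',\delta')$ be one of the priors of Step 1, built from $(b_2,\dots,b_p)$ with $\tau_*$ in place of $\varepsilon$. In (b) we keep the same $\lambda$. Dropping $b_1$ reduces $\Sigma$ by at most a half. It reduces the left side of (6.11) by at most $\sigma^2/b_1^2\le1$, so Proposition 4.1 still applies.

Set $\tilde A=b_1\oplus A'$ and $\delta=(0,\delta')$. The null prior is $(\theta_0,\tilde A)$. If $\tau_*=\varepsilon$, take $(\theta_0+\delta,\tilde A)$ as the alternative. The problem then reduces to that of Step 1.

If $\tau_*=\sigma\|\theta_0\|$, take as the alternative $(\theta_0+\delta,A)$, where

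$$
A=\tilde A-\frac{\tilde A\delta\,e_1^\top}{\|\theta_0\|}=\Big(I-\frac{\tilde A\delta\,e_1^\top}{b_1\|\theta_0\|}\Big)\tilde A .
$$

Then $A(\theta_0+\delta)=\tilde A\theta_0$, so $Y$ carries no information. Only two parts of $X$ are informative. One is the lower right block, a noisy copy of $A'$. The other is the lower part of the first column. Multiplied by $-\|\theta_0\|$, it has noise level $\tau_*$, with mean $0$ under the null and mean $A'\delta'$ under the alternative. This is again the problem of Step 1.

It remains to check that this alternative lies in $H_1(r)$. By (6.12) and $\sigma\sqrt p\le b_1$, we have $\|\tilde A\delta\|\le b_1\|\theta_0\|/2$. Hence

$$
\tfrac12\|\tilde Az\|\le\|Az\|\le\tfrac32\|\tilde Az\|\quad\text{for all }z,
$$

and so $A\in\mathcal A(b)$. Let $F$ be the span of $e_1$ and the singular vectors used to build $\delta$. The matrix $A$ maps $F$ into $\tilde AF$ and agrees with $\tilde A$ on $F^\perp$. So $F$ is invariant under $A^\top A$, and the singular values of $A$ on $F$ are at least $b_j/2$. Since $\delta\in F$ and $r\le\varphi(b_j/2)$, we conclude that $\delta\in\mathcal E_\varphi(A)$.

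*Step 3: $\theta_0\ne0$ and $j=1$.* Here $\lambda(c_0\sigma)\le c_0\sigma\sqrt p<b_1$, so $\kappa_1(c_0\sigma)=b_1^{-2}$. Take the null $(\theta_0,\operatorname{diag}(b))$ and $\delta=re_1$, with $r\le\varphi(b_1/2)\wedge(c\tau_*/b_1)$.

If $\tau_*=\varepsilon$, keep the same operator under the alternative. Otherwise replace its first entry by $b_1\|\theta_0\|/(\|\theta_0\|+r)$. This leaves the mean of $Y$ as under the null, and changes one entry of the operator by at most $c\sigma\le b_1/2$. In both cases the two laws differ by a shift of at most $c$ standard deviations in one coordinate. $\square$

### 6.4 Specific Cases

**Proof of Corollary 2.1.** Since $\kappa_j$ increases with $j$, we have $R(\gamma)^2=\tau^2\kappa_p(\gamma\sigma)$. If $C^2\sigma^2\sum_jb_j^{-2}\le1$, then $\lambda(C\sigma)=0$, and (a) follows.

If $c^2\sigma^2\sum_jb_j^{-2}\ge2$, then $b_p\le\lambda(c\sigma)$. With $\lambda=\lambda(C\sigma)\ge b_p$,

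$$
b_p^4\sum_jb_j^{-4}\le\sum_j\frac{2\lambda^2}{b_j^2+\lambda^2}=2N(C\sigma).
$$

So the second term of $\kappa_p(C\sigma)$ dominates the first, and (b) follows. $\square$

**Proof of Corollary 2.2.** For $\gamma\ge c$, at least $p/2$ of the $b_j$ are at most $\gamma\sigma\sqrt p/2$. Hence $p/4\le N(\gamma\sigma)\le p$. In each row of the table, $\varphi(2x)/\varphi(x)$ and $b_j/b_{j+1}$ are bounded. For $\gamma\in\{c,C\}$ this gives

$$
R(\gamma)^2\asymp\max_j\Big[\varphi(b_j)^2\wedge\tau^2\Big(\sum_{i\le j}b_i^{-4}\Big)^{1/2}\Big]\ \vee\ \max_{j:\,b_j\le\lambda(\gamma\sigma)}\Big[\varphi(b_j)^2\wedge\frac{\tau^2\sqrt p}{b_j^2}\Big].
$$

The assumption $b_p\varphi(b_p)\le\tau$ ensures that, in each maximum, the two competing terms cross before $j$ exceeds $p$. Balancing them shows that the first maximum is of order $\rho_0^2$. The second is of order $\varphi(\sigma\sqrt p)^2\wedge\varphi(x_*)^2$, where $x_*^2\varphi(x_*)^2=\tau^2\sqrt p$. Substituting each $\varphi$ gives $\rho_1^2$. $\square$

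**Remark 6.1.** The jump in Remark 2.1 is a non-asymptotic relative of the transition of Baik, Ben Arous and Péché [4]. It occurs at the bottom of the spectrum, where a small singular value is absorbed by the bulk.

## References

[1] G. W. Anderson, A. Guionnet and O. Zeitouni. *An Introduction to Random Matrices.* Cambridge University Press, 2010.

[2] T. W. Anderson and H. Rubin. Estimation of the parameters of a single equation in a complete system of stochastic equations. *Ann. Math. Statist.* 20, 1949.

[3] D. W. K. Andrews, M. J. Moreira and J. H. Stock. Optimal two-sided invariant similar tests for instrumental variables regression. *Econometrica* 74, 2006.

[4] J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 2005.

[5] D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

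[6] Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8, 2002.

[7] L. Benigni. Eigenvectors distribution and quantum unique ergodicity for deformed Wigner ensemble. *Ann. Inst. Henri Poincaré Probab. Stat.* 56, 2020.

[8] C. Bordenave and M. Capitaine. Outlier eigenvalues for deformed i.i.d. random matrices. *Comm. Pure Appl. Math.* 69, 2016.

[9] P. Bourgade and H.-T. Yau. The eigenvector moment flow and local quantum unique ergodicity. *Comm. Math. Phys.* 350, 2017.

[10] C. Breunig and X. Chen. Adaptive, rate-optimal hypothesis testing in nonparametric IV models. *Econometrica* 92, 2024.

[11] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I. North-Holland, 2001.

[12] S. Efromovich and V. Koltchinskii. On inverse problems with unknown operators. *IEEE Trans. Inform. Theory* 47, 2001.

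[13] M. Hoffmann and M. Reiss. Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* 36, 2008.

[14] Yu. I. Ingster, T. Sapatinas and I. A. Suslina. Minimax signal detection in ill-posed inverse problems. *Ann. Statist.* 40, 2012.

[15] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.

[16] B. Khoruzhenko. Large-N eigenvalue distribution of randomly perturbed asymmetric matrices. *J. Phys. A* 29, 1996.

[17] M. Kroll. Rate optimal estimation of quadratic functionals in inverse problems with partially unknown operator and application to testing problems. *ESAIM Probab. Stat.* 23, 2019.

[18] B. Laurent, J.-M. Loubes and C. Marteau. Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. *Electron. J. Stat.* 6, 2012.

[19] C. Marteau and T. Sapatinas. Minimax goodness-of-fit testing in ill-posed inverse problems with partially unknown operators. *Ann. Inst. Henri Poincaré Probab. Stat.* 53, 2017. arXiv:1503.08562.

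[20] C. Marteau and T. Sapatinas. Minimax testing in a statistical inverse problem with unknown operator. arXiv:2509.01567, 2025.

[21] M. J. Moreira. A conditional likelihood ratio test for structural models. *Econometrica* 71, 2003.

[22] S. Schluttenhofer and J. Johannes. Adaptive minimax testing in inverse Gaussian sequence space models. arXiv:2002.07623, 2020.

[23] C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. *Proceedings of the Conference on Learning Theory*, 2015.
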